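# Self-Similar Hele-Shaw Flows with Surface Tension for Corners of Arbitrary Angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-phase Hele-Shaw problem with surface tension in conformal coordinates. For every $\theta\in(0,2\pi)$ we construct a self-similar solution of the interface equation that starts from a wedge of angle $\theta$ and is smooth for $t>0$. This was known only for $\theta$ close to $\pi$. The conformal map is locally injective, and injective outside a compact set. We prove that it is globally injective for $\pi/2\le\theta\le7\pi/6$.

## 1. Introduction

A viscous fluid filling a region $\Omega(t)\subset\mathbb R^2$ of a Hele-Shaw cell obeys Darcy's law. Without gravity, and with all physical constants equal to one, its velocity and pressure satisfy
$$u=-\nabla P,\quad \nabla\cdot u=0\ \text{ in }\Omega(t),\qquad P=\kappa\ \text{ on }\partial\Omega(t).\tag{1.1}$$
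The boundary moves with the fluid, and its curvature $\kappa$ is positive where $\Omega(t)$ is convex. We ask how a wedge of angle $\theta$ evolves under (1.1).

Without surface tension, acute corners can persist for some time [KLV, APW]. With surface tension, corners are expected to be rounded at once on the scale $t^{1/3}$. Gat, Meerson and Vilenkin [GMV] solved the linearized self-similar problem and computed profiles numerically for several angles.

The closest earlier work is that of Agrawal and Patel [AP]. They derived the conformal interface equation (2.1) and constructed self-similar solutions for $\theta=\pi+2\epsilon$ with $|\epsilon|\le\epsilon_0$, where $\epsilon_0\le1/100$ is not explicit. Wan and Yang [WY] later treated cones of small slope in three dimensions. Both proofs perturb a linear profile, as does the construction for the gravity-driven Muskat problem in [GGNP].

Theorem 3.1 below removes the smallness assumption from the theorem of [AP]. Equation (2.1) does not detect whether distant parts of the fluid overlap, so for large $|\epsilon|$ global injectivity is a separate question. Theorem 3.2 settles it on an explicit range that includes the right angle. We do not prove global injectivity for the remaining angles, and we do not prove uniqueness.

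The proof rests on three observations.

- An energy identity keeps the interface at least half as far from the vertex of the wedge as its tip is. A flux identity then bounds the position of the tip for every $\theta\in(0,2\pi)$.
- In similarity variables, $P+|z|^2/2$ is subharmonic with zero normal derivative. This turns energy bounds into smoothness.
- The balance of forces across straight chords shows that a fold in the interface costs a definite amount of energy.

Degree theory was used to build large self-similar Navier–Stokes solutions by Jia and Šverák [JS]. For capillary water waves of small slope, Carballeira et al. [CCGGP] combine regularization, an energy balance, a momentum balance across cuts, and degree theory. Our scheme has the same outline, with different estimates.

Section 2 fixes notation and Section 3 states the results. Section 4 derives the profile equation and a truncation of it, and Section 5 estimates the solutions of the truncation. Section 6 proves both theorems. Three auxiliary facts are collected in the appendix.

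## 2. Notation and Preliminaries

Write $w=\alpha+iy$, $\mathbb C_-=\{y<0\}$, $\mathcal Q=\mathbb C_-\cap\{\alpha>0\}$ and $B_L=\mathbb C_-\cap\{|w|<L\}$. We put $z\cdot z'=\operatorname{Re}(\bar zz')$, and $A\approx B$ means $A\lesssim B\lesssim A$. The Hilbert transform is
$$\mathbb Hv(\alpha)=\frac1{i\pi}\,\mathrm{p.v.}\!\int\frac{v(\alpha')}{\alpha-\alpha'}\,d\alpha'.$$
For real decaying $v$, the function $(I+\mathbb H)v$ has real part $v$ and extends holomorphically to $\mathbb C_-$.

Let $Z(\cdot,t)$ be the boundary value of a conformal map from $\mathbb C_-$ to $\Omega(t)$. The interface equation of [AP] is
$$\frac{\partial_t\overline Z}{\overline{Z_\alpha}}=i(I-\mathbb H)\operatorname{Im}\frac{\Theta_\alpha}{|Z_\alpha|^2},\qquad \Theta=-i(I+\mathbb H)\Big(\frac1{Z_\alpha}\partial_\alpha\frac{Z_\alpha}{|Z_\alpha|}\Big).\tag{2.1}$$

For $|\epsilon|<\pi/2$ set
$$\theta=\pi+2\epsilon,\qquad a=\theta/\pi,\qquad \delta=\pi/2-|\epsilon|,\qquad \eta_0(w)=-i(iw)^a.$$
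The map $\eta_0$ sends $\mathbb C_-$ onto a wedge of angle $\theta$ whose right side has direction $e^{i\epsilon}$.

A *profile* is a holomorphic function $\eta$ on $\mathbb C_-$, of class $C^2$ up to $\mathbb R$, such that $\eta'\ne0$ on $\overline{\mathbb C_-}$, $\eta(-\bar w)=-\overline{\eta(w)}$ and $\eta'(0)>0$. We write $\eta'=e^{f+ig}$ with $g=0$ on the imaginary axis. The *tip* is $\eta(0)=id$, where $d\in\mathbb R$.

On $\mathbb R$, let $s$ be arclength measured from the tip, and put
$$\tau=e^{ig},\quad n=i\tau,\quad\kappa=-g_s,\quad\eta=re^{i\varphi},\quad p=\eta\cdot n,\quad b=\eta\cdot\tau.$$
Then
$$\tau_s=-\kappa n,\quad f_y=\kappa e^f,\quad b_s=1-\kappa p,\quad p_s=\kappa b,\quad b=rr_s,\quad p=-r^2\varphi_s.\tag{2.2}$$
For $s\ge0$ put $\beta=g-\epsilon$ and $X=\eta\cdot e^{i\epsilon}$, so that $X_s=\cos\beta$. The pressure is regarded as a function on $\mathbb C_-$, even in $\alpha$. Our two basic quantities are
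$$D=\iint_{\mathcal Q}|\nabla P|^2,\qquad E=E((0,\infty)),\quad\text{where } E(J)=\int_J(1-\cos\beta)\,ds.$$

## 3. Main results

**Theorem 3.1.** *For every $\epsilon\in(-\pi/2,\pi/2)$ there is a profile $\eta$, smooth up to $\mathbb R$, such that*
$$Z(\alpha,t)=(3t)^{1/3}\,\eta\big((3t)^{-1/(3a)}\alpha\big)\tag{3.1}$$
*solves (2.1) for $t>0$. It has the following properties.*

1. *For some $\mu>0$, both $\eta/\eta_0$ and $\eta'/\eta_0'$ equal $1+O(|w|^{-\mu})$ at infinity. The map $\eta$ is injective outside a compact set.*
2. *As $t\to0^+$, $Z(\alpha,t)$ converges locally uniformly to $e^{i\epsilon}|\alpha|^a$ for $\alpha\ge0$ and to $e^{-i(\pi+\epsilon)}|\alpha|^a$ for $\alpha\le0$.*
3. *The pressure is bounded and has finite Dirichlet integral. For every $\nu<1$, the curvature and normal velocity of the profile satisfy $\kappa=O(|\alpha|^{-\nu})$ and $p=O(|\alpha|^{a/2-\nu})$.*
4. *The number $d$ has the sign of $\epsilon$, and $|d|\le4\delta^{-2/3}$.*

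**Theorem 3.2.** *If $\pi/2\le\theta\le7\pi/6$, the profile constructed in Theorem 3.1 is injective on $\overline{\mathbb C_-}$. Hence $\Omega(t)=(3t)^{1/3}\eta(\mathbb C_-)$ is a classical solution of (1.1) with a smooth embedded interface.*

## 4. Equation for Self-Similarity

### 4.1. The profile system

The normal velocity of (3.1) at $t=1/3$ is $p$. We therefore look for a profile $\eta$ and a harmonic function $P$ with
$$\kappa=P,\qquad P_y=-p|\eta'|\qquad\text{on }\mathbb R.\tag{4.1}$$
If $P+iQ$ is holomorphic, the second equation reads $Q_s=p$. If $\eta$ is injective, then (4.1) is exactly (1.1) for $\Omega(t)$, with pressure $(3t)^{-1/3}P\circ\eta^{-1}((3t)^{-1/3}z)$.

**Lemma 4.1.** *If a smooth solution of (4.1) has properties 1 and 3 of Theorem 3.1, then (3.1) solves (2.1) and has property 2.*

*Proof.* Property 2 follows from property 1. By scaling it suffices to check (2.1) at $t=1/3$.

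At that time $\partial_tZ/Z_\alpha$ is the boundary value of $G=\eta/\eta'-w/a$, which is $o(|w|)$. On $\mathbb R$ its real part is odd. Its imaginary part is $p/|\eta'|$, which is even and has power decay because we may take $\nu>1-a/2$. By reflection and Liouville's theorem, $G=i(I+\mathbb H)(p/|\eta'|)$. Thus $\overline G=-i(I-\mathbb H)(p/|\eta'|)$.

Also $\Theta=-(I+\mathbb H)\kappa=-(P+iQ)+\text{const}$. Hence $\operatorname{Im}\Theta_\alpha/|\eta'|^2=-p/|\eta'|$, which gives (2.1). ∎

### 4.2. The truncated system

For $R\ge1$ let $\chi(r)=1-(1-R^2/r^2)_+^2$, and write $\chi$ for $\chi(|\eta|)$. We first solve
$$\kappa=\chi P,\qquad P_y=-\chi p|\eta'|\qquad\text{on }\mathbb R.\tag{4.2}$$
This cutoff is chosen so that $r^2\chi\le2R^2$, while the radial function $V(r)=\int_0^rt\chi(t)\,dt$ satisfies
$$\Delta V=2\min(1,R^4/r^4)>0.\tag{4.3}$$

Fix a compact interval $\mathcal I\subset(-\pi/2,\pi/2)$ containing $0$, and fix $0<\mu_0<\min_{\mathcal I}a$. Let $\mathcal X$ be the space of odd real $C^{\mu_0}$ functions on the circle $\mathbb R\cup\{\infty\}$.

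Given $(\epsilon,u,d)\in\mathcal I\times\mathcal X\times\mathbb R$, let $h$ be holomorphic in $\mathbb C_-$ with $\operatorname{Im}h=u$ on $\mathbb R$ and $h(\infty)=0$. By Privalov's theorem $h\in C^{\mu_0}$. Define
$$\eta(w)=id+\int_0^wa(1+iz)^{a-1}e^{h(z)}dz.$$
Then $g=(a-1)\arctan\alpha+u$ on $\mathbb R$, and
$$\eta/\eta_0,\ \eta'/\eta_0'=1+O(|w|^{-\mu_0}).\tag{4.4}$$
In particular $\chi p|\eta'|=-\chi r^2\varphi_\alpha=O(|\alpha|^{-1-\mu_0})$. Put
$$m=\int_0^\infty\chi p\,ds,\qquad Q(\alpha)=\int_0^\alpha\chi p|\eta'|\,d\alpha'-\frac{2m}\pi\arctan\alpha.$$
Then $Q\in\mathcal X$. Let $P+iQ$ be the bounded holomorphic extension, with the constant in $P$ fixed by $\int_0^\infty\chi P\,ds=-\epsilon$. Finally set
$$\tilde u(\alpha)=-\int_0^\alpha\chi P|\eta'|\,d\alpha'-(a-1)\arctan\alpha,\qquad \mathcal T_\epsilon(u,d)=(\tilde u,\,d-m).$$

We have $\tilde u(\infty)=0$ and $\tilde u'=O((1+|\alpha|)^{-1-\min(a,1)})$, uniformly on bounded sets of $(\epsilon,u,d)$. Hence $\mathcal T$ is compact, and it is continuous by dominated convergence.

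At a fixed point, $m=0$ and (4.2) holds. Moreover $g\in C^{1,\mu_0}_{loc}$, so $\eta$ is a profile and $P$ is $C^1$ up to $\mathbb R$.

## 5. A Priori Analysis

In this section $(\eta,P)$ comes from a fixed point of $\mathcal T_\epsilon$. Unless stated otherwise, constants depend only on $\mathcal I$ and on their subscripts.

### 5.1. The energy identity and the position of the tip

On the circle, $Q$ is Hölder continuous and of bounded variation. So $D$ is finite and Green's formula applies. By (4.2) and (2.2),
$$D=\int_0^\infty PP_y\,d\alpha=-\int_0^\infty\kappa p\,ds=\lim_{s\to\infty}(b-s).$$
For each fixed solution $\kappa=O(s^{-2})$. Hence $\beta=O(s^{-1})$ and $\operatorname{Im}(e^{-i\epsilon}\eta)=O(\log s)$, so $b-X\to0$. The function $X-s$ is nonincreasing and starts from $d\sin\epsilon$. Therefore
$$D+E=d\sin\epsilon,\qquad X\ge s+D\quad(s\ge0).\tag{5.1}$$

If $\epsilon=0$, this gives $\eta=id+w$, and then $m=0$ forces $d=0$. For the rest of the section let $\epsilon\ne0$. Then $E>0$, so $d$ has the sign of $\epsilon$.

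**Proposition 5.1.** *Let $M=\frac12(\theta+\sqrt6+\delta\operatorname{sgn}\epsilon)$. Then*
$$|d|\le4\delta^{-2/3},\qquad DE^2\le\frac{M\sin^4\epsilon}{4\delta^2},\tag{5.2}$$
$$|\eta-se^{i\epsilon}|^2\lesssim1+s\quad(s\ge0),\qquad\iint_{|\eta|<\varrho}|\eta'|^2\le M\varrho^2\quad(\varrho>0).\tag{5.3}$$

*Proof.* Since $X>0$, we have $\int_0^\infty d\varphi=-\delta\operatorname{sgn}\epsilon$. From $r\ge\max(s,|d|-s)$ we get
$$\int_0^\infty(1-r_s)\,ds\le|d|,\qquad \int_0^\infty r^{-2}ds\le3/|d|.$$
As $r^2\varphi_s^2=1-r_s^2\le2(1-r_s)$, Cauchy–Schwarz gives $\int_0^\infty|d\varphi|\le\sqrt6$. So the negative variation of $\varphi$ is at most $M-\theta/2$.

Let $\lambda(r)$ be bounded, Lipschitz, nondecreasing and $O(r^2)$ at $0$. Stokes' theorem for the form $\lambda(|\eta|)\,d\arg\eta$ gives
$$\iint_{\mathcal Q}\frac{\lambda'(|\eta|)}{|\eta|}|\eta'|^2=\frac\theta2\lambda(\infty)-\int_0^\infty\lambda(r)\,d\varphi\le M\lambda(\infty).\tag{5.4}$$
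The choice $\lambda=\min(r^2,\varrho^2)$ yields the area bound in (5.3).

Let $\rho=\min_{\mathbb R}r>0$, attained at $s_0\ge0$, and let $e_0=id/|d|$. Then $s_0\ge|d|-\eta(s_0)\cdot e_0$. By (5.1), $D\le\rho$ and
$$D\le\eta(s_0)\cdot(e^{i\epsilon}+e_0)-|d|\le2\rho\cos(\delta/2)-|d|.\tag{5.5}$$

Let $k(r)=1/(r^2\chi(r))$ for $r\ge\rho$, and $k(r)=k(\rho)$ for $r<\rho$. Then $|k'|\le2r^{-3}$. Apply Green's formula, and then (5.4) with $\lambda=(\rho^{-4}-r^{-4})_+$:
$$\delta=\Big|\int_0^\infty k\chi p\,ds\Big|=\Big|\iint_{\mathcal Q}\nabla P\cdot\nabla k(|\eta|)\Big|\le\sqrt{MD}\,\rho^{-2}.\tag{5.6}$$
Thus $\rho^3\le M\delta^{-2}$. Since $M<8$, (5.5) gives the bound on $d$.

Next let $c=|\sin\epsilon|$, so that $\cos^2(\delta/2)=(1+c)/2$. By (5.1), (5.5) and (5.6),
$$E\sqrt D\le 2c\Big(\frac{(1+c)\sqrt M}{2\delta}\Big)^{1/2}D^{3/4}-(1+c)D^{3/2}\le\frac{c^2\sqrt M}{2\delta}.$$
Finally, $|\eta-se^{i\epsilon}|^2=r^2-2sX+s^2\le(s+|d|)^2-s^2$. ∎

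### 5.2. Growth of the conformal map

**Proposition 5.2.** *There is $T=T(\mathcal I)>0$ such that $F=\log(i\eta+T)$ is holomorphic in $\mathbb C_-$ with $|\operatorname{Im}F|<\pi$. Moreover*
$$1+s(|\alpha|)\approx(1+|\alpha|)^a,\qquad|i\eta+T|\approx(1+|w|)^a,$$
*and $\operatorname{Im}F-a\arg(1+iw)\to0$ as $w\to\infty$, uniformly over all fixed points.*

*Proof.* We have $|se^{i\theta/2}+t|\gtrsim s+t$ for $s,t\ge0$. By (5.3) we can choose $T$ so that, on $\mathbb R$, the function $i\eta+T$ avoids $(-\infty,0]$ and has modulus $\approx1+|s|$. By (4.4) it also avoids $(-\infty,0]$ on large semicircles. The argument principle shows that it has no zeros, and the maximum principle gives $|\operatorname{Im}F|<\pi$. Writing $A=\operatorname{Im}F$, we have
$$|A(\alpha)-\theta/2|\lesssim(1+s)^{-1/2}\qquad(\alpha>0).\tag{5.7}$$

The number $F(-it)$ is real. With respect to harmonic measure at $-it$, the functions $\operatorname{Re}F-F(-it)$ and $A$ have the same $L^2$ norm, which is at most $\pi$. The sets $\{|\alpha|<t\}$ and $\{|\alpha|>t\}$ each have harmonic measure $1/2$, and $s$ is monotone. Averaging over these two sets gives
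$$F(-it)=\log(1+s(t))+O(1).$$

By (5.7), there is a constant $S$ such that $A\ge\theta/4$ for $s\ge S$. Let $s(\alpha_0)=S$. For $t\ge\alpha_0$, the Schwarz formula reads
$$F(-it)-F(-i\alpha_0)=\frac2\pi\int_0^\infty A(\alpha)\Big(\frac{\alpha}{\alpha^2+\alpha_0^2}-\frac{\alpha}{\alpha^2+t^2}\Big)d\alpha.$$
The kernel lies between $0$ and $1/\alpha$. Its integral is $\log(t/\alpha_0)$, of which $(0,\alpha_0)$ contributes at most $1/2$. It follows that $1+s(t)\gtrsim(t/\alpha_0)^{a/2}$.

Now (5.7) gives $\int_{\alpha_0}^\infty|A-\theta/2|\,d\alpha/\alpha\lesssim1$. The same formula then yields $F(-it)=a\log(t/\alpha_0)+O(1)$. Comparison with (4.4) shows that $\alpha_0\approx1$, which proves the estimate for $s$.

The other two claims follow from the Poisson formula for the bounded function $F-a\log(1+iw)$. ∎

### 5.3. Gain of regularity

**Proposition 5.3.** *There is $R_0$ such that the following holds for $R\ge R_0$.*

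1. *For every $L$, we have $|f|+|P|\le C_L$ on $B_L$. If $R$ is large in terms of $L$, then $\eta$ and $P$ are bounded in $C^k(\overline{B_L})$ by $C_{k,L}$ for every $k$.*
2. *We have $\|u\|_{\mathcal X}\le C_R$.*

*Proof.* By Propositions 5.1 and 5.2, $D\lesssim1$. Also $\sup_{B_L}|\eta|$ and $\iint_{B_L}|\eta'|^2$ are at most $C_L$.

*Step 1: the mean of $P$.* Let $\zeta(|w|)$ be a nonincreasing cutoff, equal to $1$ on $B_{L_0/2}$ and to $0$ outside $B_{L_0}$. Since $\operatorname{Re}\eta=s\cos\epsilon+O(\sqrt{1+s})$ for $s\ge0$, we can fix $L_0$ so that
$$\operatorname{Re}\int_{\mathbb R}\zeta\,d\eta=-\int_{\mathbb R}\zeta_\alpha\operatorname{Re}\eta\,d\alpha\ge1.$$
Choose $R_0$ so that $\chi=1$ on $B_{L_0}$. There $P\,d\eta=i\,d\tau$ along $\mathbb R$, and hence $|\int\zeta P\,d\eta|\le2$.

Let $P_0$ be the mean of $P$ on $B_{L_0}$. Stokes' theorem and Poincaré's inequality give $|\int\zeta(P-P_0)\,d\eta|\lesssim1$. Thus $|P_0|\lesssim1$, and $\|P\|_{H^1(B_L)}\le C_L$ for all $L$.

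*Step 2: a subharmonic function.* Let $q=P+V(|\eta|)$. By (4.2) and (4.3),
$$q_y=0\ \text{ on }\mathbb R,\qquad\Delta q=(\Delta V)(\eta)\,|\eta'|^2\ge c_L|\eta'|^2\ \text{ on }B_L.$$
Also $\|q\|_{H^1(B_L)}\le C_L$. The even reflection of $q$ is subharmonic. So $P\le q\le C_L$ on $B_L$, and therefore $\kappa\le C_L$.

Testing the equation for $q$ with a logarithmic cutoff gives
$$\iint_{|w-\alpha|<t}|\eta'|^2\le C_L|\log t|^{-1/2}\qquad(|\alpha|\le L,\ t<1/2).$$
We apply Lemma 7.1 near $\mathbb R$ and the mean value inequality away from $\mathbb R$. This gives $|\eta'|\le C_L$ on $B_L$.

*Step 3: bootstrap.* The Neumann data of $P$ are now locally bounded, so $P$ is locally bounded in a Hölder norm. Hence $f_y=\chi Pe^f$ is locally bounded on $\mathbb R$.

We know that $f\le C_L$. Proposition 5.2 also shows that $f\ge-C$ somewhere in a fixed interval. Subtract a single layer potential, reflect, and apply Harnack's inequality. This bounds $f$ locally in a Hölder norm. Where $\chi=1$, Schauder estimates for
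$$f_y=Pe^f,\qquad P_y=\operatorname{Im}(\bar\eta\eta')$$
give all higher derivatives. This proves part 1.

*Step 4: infinity, for fixed $R$.* Let $\tilde q=q-2aR^2\log|w|$, reflected evenly. By Proposition 5.2, $|\tilde q-P|\le C_R$ outside a fixed disc. There $\tilde q$ is bounded and subharmonic, so it is at most its maximum on the boundary circle. Thus $P\le C_R$ and $\kappa\le C_R|\alpha|^{-2a}$.

On the half-disc with centre $\alpha$ and radius $|\alpha|/2$, the integral of $|\eta'|^2$ is $O(|\alpha|^{2a})$. Lemma 7.1 therefore applies for large $|\alpha|$, and we obtain $|\eta'|\le C_R(1+|w|)^{a-1}$.

It follows that $0\le\Delta\tilde q\le C_R|w|^{-2a-2}$. After inversion the right side becomes $C_R|z|^{2a-2}$, which is integrable to some power greater than one. Hence $|\tilde q|\le C_R$ near infinity, and $|P|\le C_R$ everywhere. So $|g_\alpha|\le C_R(1+|\alpha|)^{-1-a}$, which proves part 2. ∎

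## 6. The Full Nonlinear Equation

### 6.1. Existence

Fix $R\ge R_0$. By Section 5, the fixed points of $\mathcal T_\epsilon$ for $\epsilon\in\mathcal I$ lie inside one ball. The Leray–Schauder degree of $I-\mathcal T_\epsilon$ on that ball is therefore independent of $\epsilon$.

At $\epsilon=0$, replace $\tilde u$ by $\lambda\tilde u$ with $0\le\lambda\le1$. A fixed point now satisfies $\kappa=\lambda\chi P$, and the proof of (5.1) gives $\lambda D+E=0$. So the only fixed point is $(0,0)$. At $\lambda=0$, the map whose degree we need is $(u,d)\mapsto(u,m(u,d))$. Since $m(0,d)=d\int_0^\infty\chi\,d\alpha$ has the sign of $d$, the degree is $1$. Thus $\mathcal T_\epsilon$ has a fixed point for every $\epsilon\in\mathcal I$.

Let $R\to\infty$ along a subsequence. By Proposition 5.3 we obtain a profile $\eta$ and a harmonic function $P$, both smooth up to $\mathbb R$, that solve (4.1). By local convergence and lower semicontinuity, the limit satisfies
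$$D+E\le d\sin\epsilon,\qquad X\ge s,$$
together with (5.2), (5.3), (5.7) and Proposition 5.2. In particular $\eta$ is proper, and property 4 of Theorem 3.1 holds. We work with this solution from now on, and constants may depend on it.

### 6.2. An estimate along chords

In this subsection areas and derivatives refer to the local coordinate $z=\eta(w)$. Let $\xi$ be a unit vector, and let $\gamma\in(0,\pi/2]$ be the angle between the lines $\mathbb R\xi$ and $\mathbb Re^{i\epsilon}$. Put
$$\Lambda(\gamma)=\gamma-\sin\gamma\cos\gamma,\qquad D_\xi=\iint_{\mathcal Q}(\partial_\xi P)^2dA.$$

Suppose $s>0$ and $\xi\cdot n(s)<0$. The ray $\eta(s)+t\xi$, $t>0$, lifts through $\eta$ to a path entering $\mathcal Q$. By properness, the lift continues forever or until it meets $\partial\mathcal Q$. We call it a *chord* if it first meets $\partial\mathcal Q$ at a point of $[0,\infty)$. In that case $J(s)$ denotes the boundary arc between its endpoints.

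If $\operatorname{Re}\xi\ge0$ and $\epsilon<\arg\xi<\pi-\epsilon$, then every such ray is a chord. Indeed, by Proposition 5.2 the ray eventually leaves the image of $\eta$. Its lift cannot reach the imaginary axis, because $\operatorname{Re}\eta$ vanishes there and is positive just to the right of it.

**Lemma 6.1.** *Let $S\subset(0,\infty)$ be measurable. Suppose that for every $s\in S$ the ray is a chord, and*
$$\kappa(s)\le0,\qquad E(J(s))\le E_0,\qquad 4\Lambda(\gamma)\,|\xi\cdot n(s)|^2\ge DE_0^2.$$
*Then*
$$\int_S\sqrt{3(1-\cos\gamma)(1-\cos\beta)\,|\xi\cdot n|}\;|\kappa|\,ds\le\sqrt{E_0\,E(S)\,D_\xi}.$$

*Proof.* Fix $s\in S$. The chord and $J=J(s)$ bound a region $\omega\subset\mathcal Q$. Let $|\omega|$ be its area, $h$ the length of the chord, and $\ell$ the length of $J$. Since $\int_J\cos\beta\,ds=\pm h\cos\gamma$, we have $\ell-h\cos\gamma\le E_0$. By $h\le\ell$ and Lemma 7.2,
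$$h\le\frac{E_0}{1-\cos\gamma},\qquad|\omega|\le\frac{E_0^2}{4\Lambda(\gamma)}.$$

Let $N$ be the outer normal of $\omega$ on the chord, and let $\bar P$ be the mean of $P$ on the chord. Let $\vartheta_1,\vartheta_2\in[0,\pi]$ be the two interior angles of $\omega$, with $\sin\vartheta_1=|\xi\cdot n(s)|$. On $J$ we have $Pn=-\tau_s$. The divergence theorem therefore gives
$$h\bar P=\sin\vartheta_1+\sin\vartheta_2+\iint_\omega\partial_NP\,dA\ge|\xi\cdot n(s)|-\sqrt{D|\omega|}\ge0.$$
Along the chord, $\bar P-\kappa(s)=\int_0^h(1-t/h)\,\partial_\xi P\,dt$. Since $\kappa(s)\le0\le\bar P$, it follows that
$$\int_0^h(\partial_\xi P)^2dt\ge\frac{3\kappa^2}h\ge\frac{3(1-\cos\gamma)\kappa^2}{E_0}.$$

Chords with different starting points are disjoint, by uniqueness of lifts. The area element along them is $|\xi\cdot n|\,ds\,dt$. Hence
$$3(1-\cos\gamma)\int_S\kappa^2|\xi\cdot n|\,ds\le E_0D_\xi,$$
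and Cauchy–Schwarz finishes the proof. ∎

We will use the lemma when $g$ passes from below an interval to above it. We then take for $S$ the points of that passage at which $g$ lies in the interval and $g_s>0$. Since $|\kappa|\,ds=dg$ on $S$, the left side is at least the corresponding integral in $g$ over the interval.

### 6.3. Behavior at infinity

**Proposition 6.2.** *We have $\beta\to0$ as $s\to\infty$, and $\eta$ is injective outside a compact set.*

*Proof.* Let $r_*=|i\eta+T|$ on $[0,\infty)$. Since $r_*\ge s-T$, the nonnegative function $1-\partial_sr_*$ is integrable. Given $\sigma\in(0,1)$, the image under $r_*$ of $\{\partial_sr_*<1-\sigma\}$ thus has finite measure. A large $\varrho$ outside this image is attained at exactly one $\alpha>0$.

The level set $\{\operatorname{Re}F=\log\varrho\}$ is a compact smooth curve, and it has no closed components because $\operatorname{Re}F$ is harmonic. So it is a single arc joining $\pm\alpha$. Apply Gauss–Bonnet, in the flat metric $|\eta'||dw|$, to the region it encloses:
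$$-2g(\alpha)+2A(\alpha)+\pi+O(\sqrt\sigma)=2\pi.$$
Together with (5.7), this gives $\liminf_{s\to\infty}|\beta|=0$.

Suppose that $\beta\not\to0$. Then, for some small $\gamma>0$, $\beta$ makes increasing passages through $[2\gamma,3\gamma]$ or through $[-3\gamma,-2\gamma]$ arbitrarily far out. Take $\xi=e^{i(\epsilon+\gamma)}$ in the first case and $\xi=-e^{i(\epsilon-\gamma)}$ in the second. On these passages $\xi\cdot n\le-\sin\gamma$.

For small fixed $c>0$ and large $s$, the segment from $\eta(s)$ to $\eta(s)+cs\xi$ lies in $\{\operatorname{Re}z>0\}$. By Proposition 5.2, it ends outside the image of $\eta$. So the ray is a chord, and $J(s)\subset[s/2,\infty)$.

Lemma 6.1 thus applies to far passages with $E_0\to0$. Its left side stays bounded below, which is a contradiction. Hence $\beta\to0$.

Now $r_*$ is eventually strictly increasing. So every far level set of $\operatorname{Re}F$ is a single arc, along which $\operatorname{Im}F\in(-\pi,\pi)$ is strictly monotone. This proves injectivity on $\{|i\eta+T|\ge\varrho_0\}$ for some $\varrho_0$. ∎

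Let $\Omega_\infty$ be the image of this last set. Near a far boundary point it is the region on one side of a graph with small Lipschitz constant. Put $\sigma=s^{-1/2}$, and let $\mathcal D(s)$ be the Dirichlet integral of $P$ over $\Omega_\infty\cap\{|z-\eta(s)|<10\sigma\}$.

**Proposition 6.3.** *For large $s$,*
$$\kappa^2+p^2/s\lesssim\mathcal D(s).\tag{6.1}$$
*After a dilation of the variable $w$, property 1 of Theorem 3.1 holds.*

*Proof.* Let $J=[s-2\sigma,s+2\sigma]$. By the trace inequality, the mean square oscillations of $\kappa=P$ and of $Q$ on $J$ are $O(\mathcal D)$. On $J$ we have
$$Q_s=p,\qquad Q_{ss}=\kappa b,\qquad b\approx\sigma^{-2}.$$
Testing the second equation with a bump function on $J$ shows that the mean of $\kappa$ is $O(\sqrt{\mathcal D})$. Hence $\int_J|p_s|\,ds\lesssim\sqrt{\mathcal D}/\sigma$. Testing the first equation then gives $\sup_J|p|\lesssim\sqrt{\mathcal D}/\sigma$. The local sup estimate for the Neumann problem $\partial_nP=-p$, at scale $\sigma$, gives $|P(s)|\lesssim\sqrt{\mathcal D}$. This is (6.1).

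In particular $\kappa$ is bounded and $p=O(\sqrt s)$. Since $p=r\sin(\varphi-g)$, (5.3) gives $\beta=O(s^{-1/2})$.

Consider $\Psi=e^{-F/a}$ as a function of $1/(iw)$ on a small half-disc. It is conformal and injective there. The image of the diameter has tangent angle $g-(1+1/a)A+\text{const}$, and the two limits of this angle at the origin agree modulo $2\pi$. In terms of the arclength $\ell\approx|s|^{-1/a}$ from the origin, the angle is within $O(\ell^{a/2})$ of its limit and has derivative $O(\ell^{-a-1})$. It is therefore Hölder continuous.

By Theorem 7.3, both $\eta/\eta_0$ and $\eta'/\eta_0'$ equal $c+O(|w|^{-\mu})$ for some $c\ne0$ and $\mu>0$. Evaluating on the imaginary axis shows that $c>0$. A dilation of $w$ makes $c=1$, and it preserves (4.1), $d$, $D$ and $E$. ∎

### 6.4. Decay

The function $P$ has finite Dirichlet integral and bounded boundary values, so it is bounded.

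**Proposition 6.4.** *For $0<\nu<1$, we have $\iint_{\mathbb C_-}|w|^{2\nu}|\nabla P|^2<\infty$.*

*Proof.* Let $U=\mathbb C_-\setminus B_L$ and $\zeta=\min(|w|,K^2/|w|)^\nu$, where $K>L$. Then $|\nabla\zeta|=\nu\zeta/|w|$. All constants below are independent of $K$.

By (2.2), $-\kappa p\le-(r-b)_s$ and $0\le r-b\le p^2/r$ for large $s$. Testing $\Delta P=0$ with $\zeta^2P$ and integrating by parts on the boundary gives
$$\iint_U\Big(|\nabla(\zeta P)|^2-\nu^2\frac{\zeta^2P^2}{|w|^2}\Big)\le C_L+C\int_{\alpha>L}\zeta^2\frac{p^2}{s^2}\,ds.$$
On each semicircle, with polar angle $\phi$, Wirtinger's inequality for $P-\kappa(|w|)$ gives
$$\int P^2d\phi\le\nu^{-1}\int P_\phi^2\,d\phi+C_\nu\kappa(|w|)^2.$$
Since $\nu<1$, the negative term can be absorbed, and
$$\iint_U\zeta^2|\nabla P|^2\le C_L+C\int_{\alpha>L}\zeta^2\Big(\kappa^2+\frac{p^2}s\Big)\frac{ds}s.$$
By (6.1) and Fubini's theorem, the last integral is at most $C_L+C\iint_U\zeta^2|\eta|^{-3/2}|\nabla P|^2$. For large $L$ this term is absorbed as well. Now let $K\to\infty$. ∎

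*Proof of Theorem 3.1.* Proposition 6.4 gives $\mathcal D(s)\lesssim\alpha^{-2\nu}$, so (6.1) yields property 3. Properties 1 and 4 were proved above, and Lemma 4.1 gives the rest. The interval $\mathcal I$ was arbitrary, so all $|\epsilon|<\pi/2$ are covered. ∎

### 6.5. Injectivity

*Proof of Theorem 3.2.* For $\epsilon=0$ the profile is $\eta=w$, so assume $\epsilon\ne0$. We will find $\psi\in(-\pi/2,0)$ such that
$$|g-\psi|<\pi/2\quad\text{on }[0,\infty).\tag{6.2}$$

We apply Lemma 6.1 with $E_0=E$, in directions for which every ray is a chord. Put
$$\Phi_\gamma(\vartheta)=\sqrt{3(1-\cos\gamma)(1-\cos(\gamma+\vartheta))\sin\vartheta}.$$
Concavity of the sine and the inequality $\gamma+\vartheta\ge2\sqrt{\gamma\vartheta}$ give, for $0<\gamma,\vartheta\le\pi/4$,
$$\Phi_\gamma(\vartheta)\ge\sqrt3\,\frac{\sin(\pi/8)}{\pi/8}\Big(\frac{\sin(\pi/4)}{\pi/4}\Big)^{3/2}\gamma^{3/2}\vartheta\ge1.44\,\gamma^{3/2}\vartheta.\tag{6.3}$$

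*Case 1: $\epsilon=-\gamma$ with $0<\gamma\le\pi/4$.* Here $\delta\ge\pi/4$, so
$$\frac M{4\delta^2}=\frac{\sqrt6+\delta}{8\delta^2}\le0.656.$$
The function $\Lambda(\gamma)-(\pi-2)\sin^4\gamma$ vanishes at $0$ and at $\pi/4$. Its derivative $2\sin^2\gamma\,(1-(\pi-2)\sin2\gamma)$ is first positive and then negative, so the function is nonnegative. By (5.2),
$$DE^2\le0.58\,\Lambda(\gamma)<4\Lambda(\gamma)\sin^2(\pi/8).\tag{6.4}$$

Let $x_1=\sup_{s\ge0}g$ and $x_2=\sup_{s\ge0}(-\pi/2-g)_+$. Suppose that $x_1+x_2\ge\pi/2$, and choose $y_j\in[0,x_j]$ with $y_1+y_2=\pi/2$. Since $g(0)=0$ and $g(\infty)=\epsilon$, the function $g$ makes increasing passages through $(0,y_1)$ and through $(-\pi/2-y_2,-\pi/2)$.

- On the first passage take $\xi=1$ and $\vartheta=g$. The angle in Lemma 6.1 is $\gamma$, and $\beta=\gamma+\vartheta$.
- On the second take $\xi=i$ and $\vartheta=-\pi/2-g$. The angle is $\delta\ge\gamma$, and $\beta=-(\delta+\vartheta)$.

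In both cases $\xi\cdot n=-\sin\vartheta$. By (6.4), the lemma applies where $\vartheta\ge\pi/8$. The two sets $S$ are disjoint, $D_1+D_i=D$, and $\Phi_\delta\ge\Phi_\gamma$ on $(0,\pi/2)$. Adding the two estimates and using Cauchy–Schwarz, we obtain
$$E\sqrt D\ge\sum_{j=1}^2\int_{\pi/8}^{\max(y_j,\pi/8)}\Phi_\gamma\,d\vartheta\ge2\int_{\pi/8}^{\pi/4}\Phi_\gamma\,d\vartheta\ge0.666\,\gamma^{3/2}.$$
The middle inequality holds because $\Phi_\gamma$ is increasing, and the last follows from (6.3).

Since $\Lambda(\gamma)\le2\gamma^3/3$, we get $DE^2\ge0.66\,\Lambda(\gamma)$, contrary to (6.4). Thus $x_1+x_2<\pi/2$, and (6.2) holds with $\psi=(x_1-x_2-\pi/2)/2$.

*Case 2: $0<\epsilon\le\pi/12$.* Now $M\le3.72$ and $\delta\ge5\pi/12$, so (5.2) gives $E\sqrt D<0.05$. Since $4\Lambda(\pi/6)\sin^2(\pi/24)>0.006$, Lemma 6.1 applies whenever $\gamma\ge\pi/6$ and $|\xi\cdot n|\ge\sin(\pi/24)$.

If $\beta$ reached $\pi/3$, the direction $\xi=e^{i(\epsilon+\pi/6)}$ and (6.3) would give
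$$E\sqrt D\ge\int_{\pi/24}^{\pi/6}\Phi_{\pi/6}\,d\vartheta>0.07.$$
If $g$ reached $-7\pi/12$, we would take $\xi=i$ on an increasing passage through $(-7\pi/12,-13\pi/24)$. There $1-\cos\delta\ge0.74$, $1-\cos\beta\ge1$ and $|\xi\cdot n|\ge0.13$, so
$$E\sqrt D\ge\frac\pi{24}\sqrt{3\cdot0.74\cdot0.13}>0.07.$$
Both are impossible. So $-7\pi/12<g<5\pi/12$, and (6.2) holds with $\psi=-\pi/12$.

*Conclusion.* The function $g$ is bounded and harmonic, and it vanishes on the imaginary axis. Hence (6.2) gives $\operatorname{Re}(e^{-i\psi}\eta')>0$ on the convex set $\overline{\mathcal Q}$. Integrating along segments shows that $\eta$ is injective there (the Noshiro–Warschawski criterion).

The half-axis $i(-\infty,0]$ is mapped onto $i(-\infty,d]$, so $\eta(\alpha)$ avoids this set for $\alpha>0$. It also avoids $i[d,\infty)$, because $(\eta(\alpha)-id)\cdot e^{i\psi}>0$ and $\sin\psi<0$. Therefore $\operatorname{Re}\eta>0$ on $(0,\infty)$.

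Since $\eta$ grows like $|w|^a$ with $a<2$, the Phragmén–Lindelöf principle gives $\operatorname{Re}\eta>0$ in $\mathcal Q$. By symmetry, $\eta$ is injective on $\overline{\mathbb C_-}$. ∎

## 7. Appendix

The first lemma uses Heinz's point-selection argument. See Wehrheim [W] for general mean value inequalities of this type.

**Lemma 7.1.** *Let $f$ be harmonic in a lower half-disc of radius $t$ centred on $\mathbb R$, and $C^1$ on its closure. Suppose that $f_y\le Ke^f$ on the diameter, where $K>0$. Suppose also that $\mathcal A=\iint e^{2f}$ satisfies $K^2\mathcal A\le e^{-4}$. Then $e^f\le C\sqrt{\mathcal A}/t$ on the concentric half-disc of radius $t/2$, with $C$ absolute.*

*Proof.* Centre the disc at $0$ and extend $f$ evenly. Let $w_1$ maximize $(t-|w|)e^f$. Put $H=e^{f(w_1)}$ and $\sigma=(t-|w_1|)/2$.

On $|w-w_1|<\sigma$ we have $e^f\le2H$, so $f+2KH|y|$ is subharmonic there. The mean value inequality for $e^{2f+4KH|y|}$ gives
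$$H^2\le e^{4KH\sigma'}\frac{2\mathcal A}{\pi\sigma'^2}\qquad(0<\sigma'\le\sigma).$$
If $KH\sigma\ge1$, the choice $\sigma'=1/(KH)$ contradicts $K^2\mathcal A\le e^{-4}$. So $KH\sigma<1$, and the choice $\sigma'=\sigma$ gives $\sigma H\le C\sqrt{\mathcal A}$. ∎

**Lemma 7.2.** *In the notation of the proof of Lemma 6.1, $\ell-h\cos\gamma\ge2\sqrt{\Lambda(\gamma)|\omega|}$.*

*Proof.* Let $\mathcal K$ be a planar convex body containing $0$ in its interior, with support function $h_{\mathcal K}$. Wulff's inequality [M, Chapter 20] states that every bounded set $G$ of finite perimeter satisfies
$$\int_{\partial G}h_{\mathcal K}(n)\,ds\ge2\sqrt{|\mathcal K||G|}.$$
Apply it to the sets covered at least $k$ times by $\eta|_\omega$, and sum over $k\ge1$. This gives the same inequality for the immersed region $\omega$. Neither side changes when $\mathcal K$ is translated.

Take $\mathcal K=\{|z|\le1,\ z\cdot N\le-\cos\gamma\}$. Then $|\mathcal K|=\Lambda(\gamma)$, $h_{\mathcal K}\le1$ and $h_{\mathcal K}(N)=-\cos\gamma$. ∎

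**Theorem 7.3** (Kellogg–Warschawski, local form; see [P, Section 3.3]). *Let $\Psi$ map a half-disc conformally onto a Jordan domain, taking the diameter onto a $C^{1,\mu}$ arc, where $0<\mu<1$. Then $\Psi'$ extends to the open diameter as a nonvanishing, locally $C^\mu$ function.*

## References

[AP] S. Agrawal, N. Patel, *Self-similar solutions to the Hele-Shaw problem with surface tension*, arXiv:2507.19443.

[APW] S. Agrawal, N. Patel, S. Wu, *Rigidity of acute angled corners for one phase Muskat interfaces*, Adv. Math. 412 (2023).

[CCGGP] A. Carballeira, G. Castro-López, E. García-Juárez, J. Gómez-Serrano, M. Pasquariello, *Self-similar solutions for capillary water waves*, arXiv:2611.31192.

[GGNP] E. García-Juárez, J. Gómez-Serrano, H. Q. Nguyen, B. Pausader, *Self-similar solutions for the Muskat equation*, Adv. Math. 399 (2022).

[GMV] O. Gat, B. Meerson, A. Vilenkin, *Self-similar relaxation dynamics of a fluid wedge in a Hele-Shaw cell*, Phys. Rev. E 73 (2006), 065302.

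[JS] H. Jia, V. Šverák, *Local-in-space estimates near initial time for weak solutions of the Navier–Stokes equations and forward self-similar solutions*, Invent. Math. 196 (2014).

[KLV] J. R. King, A. A. Lacey, J. L. Vázquez, *Persistence of corners in free boundaries in Hele-Shaw flow*, European J. Appl. Math. 6 (1995).

[M] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[W] K. Wehrheim, *Energy quantization and mean value inequalities for nonlinear boundary value problems*, J. Eur. Math. Soc. 7 (2005).

[WY] L. Wan, J. Yang, *Self-similar solutions of the three-dimensional Muskat problem with surface tension*, arXiv:2608.00430.
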